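\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.7in,9.2in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title{Projectively flat foliations and Bott vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

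\begin{abstract}
We give a short proof of Druel's classification of regular codimension $1$ foliations with numerically projectively flat tangent bundle. The proof also covers dimension $3$, and shows that the general type case of the classification does not occur. It rests on an analogue of Bott's vanishing theorem for the tangent bundle of the foliation.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A vector bundle $\sE$ of rank $r$ on a complex projective manifold is \emph{numerically projectively flat} if $\textup{S}^r\sE\otimes\det\sE^*$ is numerically flat, that is, nef with nef dual. Jahnke and Radloff \cite{JR} showed that a projective manifold of dimension at least $2$ whose tangent bundle has this property is a finite \'etale quotient of an abelian variety. Druel \cite{Dru24} then treated the tangent bundles of regular foliations of codimension $1$. We give a short proof of his theorem, in the following stronger form.

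\begin{thm}\label{thm:main}
Let $\sF$ be a regular foliation of codimension $1$ on a complex projective manifold $X$ of dimension $n\ge 3$. If $\sF$ is numerically projectively flat, then $(X,\sF)$ is of one of the following types.
\begin{enumerate}
\item The manifold $X$ is a $\mathbb{P}^1$-bundle over a finite \'etale quotient of an abelian variety, and $\sF$ is a flat Ehresmann connection on this bundle.
\item Some finite \'etale cover of $X$ is an abelian variety, on which $\sF$ pulls back to a linear foliation.
\item Some finite \'etale cover of $X$ is an abelian scheme over a smooth complete curve of genus at least $2$, on which $\sF$ pulls back to the foliation by the fibers.
\end{enumerate}
\end{thm}

The original statement \cite[Theorem 1.1]{Dru24} assumes $n\ge4$ and has a fourth alternative, in which $K_X$ is ample and $K_\sF$ is big. No example of that type was known. Its absence, and most of the simplification, come from the following observation.

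\begin{thm}\label{thm:bott}
Let $\sF$ be a regular foliation of rank $r\ge2$ on a complex manifold $X$, with normal bundle $\sN$. If the vector bundle $\sF$ is projectively flat, then $c_1(\sF)\in H^1(X,\Omega^1_X)$ maps to zero in $H^1(X,\sF^*)$. Equivalently, it comes from $H^1(X,\sN^*)$.
\end{thm}

In the situation of Theorem \ref{thm:main}, this gives at once $K_\sF^2=K_X^2=c_2(X)=0$. As in \cite{Dru24}, the case $K_\sF\equiv0$ is read off from a theorem of Touzet, and the problem is to show that (3) holds when $K_\sF\not\equiv0$. We do this by constructing a pencil of divisors numerically proportional to $K_\sF$. On a finite \'etale cover the pencil becomes an abelian scheme over a curve, and a computation with period matrices identifies its fibers with the leaves of $\sF$.

\subsection*{Previous results}
For a codimension $1$ foliation which is a direct sum of line bundles with equal Chern classes, the conclusion of Theorem \ref{thm:bott} appears in the proof of \cite[Proposition 3.2]{Dru24}. Our proof of Theorem \ref{thm:bott} is a leafwise form of the classical symmetry of the Atiyah class of a tangent bundle (see \cite{Kap}). Druel has recently proved a counterpart for the \emph{normal} bundle of a transversely projectively flat foliation of codimension at least $2$, and has pointed out that it simplifies the theorem of Jahnke and Radloff \cite[Theorem 1.4 and Remark 1.5]{Dru26}.

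Several other ideas are borrowed. The use of Shafarevich maps in this problem goes back to \cite{JR}. From \cite{Dru24} we take the use of the Bogomolov--McQuillan theorem for nefness, of the identity $\chi(X,\sO_X)=0$ to find a divisor, and of \cite{CKP,DHP} to make it move. Further debts are indicated in the text. No result of \cite{Dru24} is assumed.

The results that we quote are stated in Section \ref{sec:facts}. Apart from Theorem \ref{thm:rc} on rationally connected fibrations, all of them also enter Druel's proof. We do not need extremal contractions, nef reductions, Miyaoka--Yau inequalities, the Zariski--Lipman conjecture for canonical spaces, the inequality of Viehweg and Zuo, the structure theorems of Koll\'ar, Nakayama and H\"oring on torus fibrations, Brunella's classification on surfaces, or the main theorem of \cite{JR}. Once $c_2(X)=0$ is known, one could appeal to the description of manifolds with $\pm K_X$ nef and $c_2=0$ by Iwai, Matsumura and M\"uller \cite{IM,IMM}. We do not use their work either, although Section \ref{sec:fibration} is close to it in spirit.

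\subsection*{Structure of the paper}
Section \ref{sec:facts} lists the quoted results. Theorem \ref{thm:bott} and its numerical consequences are proved in Section \ref{sec:chern}. The pencil is constructed in Section \ref{sec:fibration} and compared with the foliation in Section \ref{sec:abelian}. Section \ref{sec:proof} concludes.

\section{Notation, conventions, and quoted results}\label{sec:facts}

\subsection{Conventions}
We work over $\mathbb{C}$. Manifolds and \'etale covers are connected. A \emph{torus quotient} is a finite \'etale quotient of an abelian variety. On a projective manifold, Chern classes are taken in $H^k(X,\Omega_X^k)\subseteq H^{2k}(X,\mathbb{C})$, and $\equiv$ denotes numerical equivalence. A \emph{regular foliation} is an involutive subbundle $\sF\subseteq T_X$. Its normal bundle is $\sN=T_X/\sF$, and its canonical class is $K_\sF=-c_1(\sF)$.

\subsection{Divisor classes}
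Let $X$ be a projective manifold of dimension $n\ge2$. Given an ample divisor $H$, we write $\langle x,y\rangle=x\cdot y\cdot H^{n-2}$ for $x,y\in \textup{N}^1(X)_\mathbb{Q}$. The Hodge index theorem will be used in the following form.

\begin{fact}\label{fact:hodge}
If $\theta\not\equiv0$, $\langle\theta,\theta\rangle=\langle\theta,x\rangle=0$ and $\langle x,x\rangle\ge0$, then $x\in\mathbb{Q}\theta$.
\end{fact}

Let $\psi\colon X\dashrightarrow Y$ be a dominant rational map to a projective manifold of dimension $p\ge1$. We denote by $\sM_\psi\subseteq\Omega^p_X$ the saturated rank $1$ subsheaf which agrees generically with $\psi^*\Omega_Y^p$. It is the line bundle associated with the sum of $\psi^*K_Y$ and an effective divisor. Hence $\kappa(\sM_\psi)\ge\kappa(Y)$, and $\sM_\psi$ is pseudo-effective if $K_Y$ is.

\subsection{Projectively flat vector bundles}
A vector bundle $\sE$ of rank $r$ is \emph{projectively flat} if its projectivization is defined by a representation $\pi_1(X)\to\textup{PGL}(r,\mathbb{C})$. It then has local frames $e_i$, over the members $U_i$ of an open covering, such that
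\begin{equation}\label{eq:frames}
e_j=g_{ij}\,e_i\,M_{ij}\quad\text{on }U_i\cap U_j,
\end{equation}
where $g_{ij}$ is an invertible holomorphic function and $M_{ij}$ is a locally constant matrix. Its total Chern class is $(1+c_1(\sE)/r)^r$ by \cite[Proposition II.3.1]{Kob}.

\begin{thm}[{see \cite[Theorem 1.1 and Proposition 1.1]{JR}}]\label{thm:npf}
A vector bundle on a projective manifold is numerically projectively flat if and only if its pull-back to every smooth complete curve is semistable. Such a bundle is projectively flat.
\end{thm}

\begin{thm}[{Yau, see \cite[Corollary IV.4.15]{Kob}}]\label{thm:yau}
A projective manifold with $c_1=0$ and $c_2=0$ is a torus quotient.
\end{thm}

\begin{thm}[{\cite{Zuo}, \cite[Th\'eor\`eme 1]{CCE}}]\label{thm:cce}
Let $X$ be a projective manifold. Assume that $\pi_1(X)$ has a representation with torsion-free and Zariski dense image in a non-trivial connected semisimple algebraic group. Then $X$ has a dominant rational map to a projective manifold of general type and of positive dimension.
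\end{thm}

\subsection{Pluricanonical forms}

\begin{thm}\label{thm:adjoint}
Let $X$ be a projective manifold.
\begin{enumerate}
\item \textup{(\cite{CKP})} If $K_X$ is numerically equivalent to an effective $\mathbb{Q}$-divisor, then it is $\mathbb{Q}$-linearly equivalent to one.
\item \textup{(\cite[Corollary 1.8]{DHP})} Let $D$ be a smooth prime divisor, and let $B$ be a $\mathbb{Q}$-divisor with coefficients in $[0,1)$ whose support is smooth and disjoint from $D$. Assume that $K_X+D+B$ is nef and $\mathbb{Q}$-linearly equivalent to an effective $\mathbb{Q}$-divisor with the same support as $D+B$. Then, for $m$ sufficiently divisible, every section of $mK_D$ extends to a section of $m(K_X+D+B)$.
\end{enumerate}
\end{thm}

\subsection{Rational curves and foliations}

\begin{thm}\label{thm:rc}
Let $X$ be a projective manifold.
\begin{enumerate}
\item \textup{(\cite[Section IV.5]{Kol96}, \cite{GHS}, \cite[Corollary 0.3]{BDPP})} If $K_X$ is not pseudo-effective, there is a dominant almost holomorphic map $X\dashrightarrow Y$ whose general fiber is rationally connected of positive dimension, where $Y$ is a point or a projective manifold with $K_Y$ pseudo-effective.
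\item \textup{(Reeb stability, \cite[Corollary 2.11]{Hor})} A regular foliation on $X$ with one compact rationally connected leaf is induced by a smooth morphism.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{BM}, \cite[Theorems 1 and 2]{KST}}]\label{thm:bm}
If a regular foliation on a projective manifold is ample along some complete curve, then it has a compact rationally connected leaf.
\end{thm}

\begin{thm}[{\cite[Th\'eor\`eme 1.2]{Tou}, as formulated in the introduction of \cite{Dru21}}]\label{thm:touzet}
Let $\sF$ be a regular codimension $1$ foliation with $K_\sF\equiv0$ on a projective manifold $X$. There is a projective manifold $Y$ with $K_Y\equiv0$ for which one of the following is true.
\begin{enumerate}
\item $X$ is a $\mathbb{P}^1$-bundle over $Y$, and $\sF$ is a flat Ehresmann connection on it.
\item $Y$ is simply connected, and $X$ has a finite \'etale cover $A\times Y$ on which $\sF$ becomes the pull-back of a linear foliation on the abelian variety $A$.
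\item $X$ has a finite \'etale cover $C\times Y$, with $C$ a curve of genus at least $2$, on which $\sF$ is induced by the projection to $C$.
\end{enumerate}
\end{thm}

\subsection{The setting}

\begin{setup}\label{setup}
$X$ is a projective manifold of dimension $n=r+1\ge3$, and $\sF$ is a numerically projectively flat regular foliation of rank $r$ on $X$, with normal bundle $\sN$.
\end{setup}

These hypotheses pass to finite \'etale covers.

\section{Chern classes of projectively flat foliations}\label{sec:chern}

\begin{proof}[Proof of Theorem \ref{thm:bott}]
Choose frames $e_i$ of $\sF$ as in \eqref{eq:frames}, and set $\eta_{ij}=d\log g_{ij}$. The transition functions of $\det\sF$ are $g_{ij}^r\det M_{ij}$, so the cocycle $(\eta_{ij})$ represents $c_1(\sF)$ up to a non-zero constant factor. Let $\nabla^i$ be the connection on $\sF|_{U_i}$ for which $e_i$ is parallel. Then $\nabla^i-\nabla^j=\eta_{ij}\otimes\textup{Id}$.

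Since $\sF$ is involutive, the torsion
$$T_i(u,v)=\nabla^i_uv-\nabla^i_vu-[u,v]\qquad(u,v\in\sF)$$
takes its values in $\sF$. It is $\sO_X$-bilinear, and
$$T_i(u,v)-T_j(u,v)=\eta_{ij}(u)\,v-\eta_{ij}(v)\,u.$$
Define $t_i\in H^0(U_i,\sF^*)$ by $t_i(u)=\textup{tr}\big(v\mapsto T_i(u,v)\big)$. Taking traces gives
$$t_i-t_j=(r-1)\,\eta_{ij}|_\sF.$$
As $r\ge2$, the cocycle $(\eta_{ij}|_\sF)$ is a coboundary.
\end{proof}

\begin{cor}\label{cor:chern}
In Setup \ref{setup}, the following statements hold.
\begin{enumerate}
\item $c_1(\sF)^2=c_1(\sF)\cdot c_1(\sN)=c_1(\sN)^2=0$.
\item $c_1(X)^2=0$, and $c_k(\sF)=c_k(X)=0$ for $k\ge2$.
\item $\chi(X,\sO_X)=0$, and $\chi(R,\sO_R)=0$ for every closed submanifold $R\subset X$ of dimension at least $2$ with trivial normal bundle.
\item $K_\sF$ is nef.
\end{enumerate}
\end{cor}

\begin{proof}
The bundle $\sN^*$ is generated by the differentials $dx_i$ of local first integrals, and $d\log(dx_i/dx_j)$ is a section of $\sN^*$. So $c_1(\sN)$ comes from $H^1(X,\sN^*)$, as observed by Bott. The same is true of $c_1(\sF)$ by Theorem \ref{thm:bott}. The product of two such classes comes from $H^2(X,\wedge^2\sN^*)=0$, which proves (1).

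It follows that $c(\sF)=(1+c_1(\sF)/r)^r=1+c_1(\sF)$ and $c(X)=c(\sF)c(\sN)=1+c_1(X)$. This gives (2). All Chern numbers of $X$ and of $R$ therefore vanish, and (3) follows from the Riemann--Roch theorem.

If $K_\sF$ were negative on a curve, then $\sF$ would be ample along that curve by Theorem \ref{thm:npf}. Theorem \ref{thm:bm} would give a compact rationally connected leaf $L$. But $\Omega^1_L=\sF^*|_L$, so $c_1(L)=0$ by Theorem \ref{thm:bott}. This is impossible, whence (4).
\end{proof}

In particular, $K_X$ is never ample.

\section{Construction of a fibration}\label{sec:fibration}

In this section we work in Setup \ref{setup} and assume that $K_\sF\not\equiv0$. Set $\theta=K_\sF/r$. By Corollary \ref{cor:chern} and Fact \ref{fact:hodge}, the class $\theta$ is nef, $\theta^2=0$, and there is a rational number $b$ such that
$$\sN^*\equiv b\,\theta\qquad\text{and}\qquad K_X\equiv(r+b)\,\theta.$$
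A divisor or a line bundle is \emph{proportional to $\theta$} if its numerical class lies in $\mathbb{Q}\theta$.

\subsection{Line bundles and divisors proportional to $\theta$}

\begin{lemma}\label{lemma:subsheaf}
Let $\sM\subseteq\Omega^p_X$ be a saturated subsheaf of rank $1$. If $\sM$ is pseudo-effective, then it is a subbundle, and it is proportional to $\theta$.
\end{lemma}

\begin{proof}
For $k$ large, $\sF(kK_\sF)$ and $\sN(kK_\sF)$ are nef. Hence so are $T_X(kK_\sF)$ and $(\wedge^pT_X)(pkK_\sF)$. The image of $\wedge^pT_X\to\sM^*$ is $\sI\otimes\sM^*$, where the ideal $\sI$ has no zeros in codimension $1$. Let $\beta\colon X'\to X$ be a birational morphism from a projective manifold such that $\sI\cdot\sO_{X'}=\sO_{X'}(-E)$, with $E$ an effective exceptional divisor.

Set $\theta'=\beta^*\theta$, $P=\beta^*c_1(\sM)+E$ and $m=pkr$. The class $P$ is pseudo-effective, and $m\theta'-P$ is nef, being the class of a quotient of a nef bundle. Thus, on $X'$,
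$$0\le\langle m\theta'-P,\theta'\rangle=-\langle P,\theta'\rangle\le0,\qquad\text{and then}\qquad 0\le\langle m\theta'-P,m\theta'-P\rangle=\langle P,P\rangle.$$
By Fact \ref{fact:hodge}, $P\equiv\lambda\theta'$ for some $\lambda\in\mathbb{Q}$. Pushing forward gives $\sM\equiv\lambda\theta$. Hence $E\equiv0$, so $E=0$ and $\sI=\sO_X$.
\end{proof}

The next lemma is modeled on \cite[Proposition 3.4]{Dru24}.

\begin{lemma}\label{lemma:divisor}
The irreducible components of an effective divisor proportional to $\theta$ are pairwise disjoint smooth torus quotients. Each of them is numerically a positive multiple of $\theta$.
\end{lemma}

\begin{proof}
Write the divisor as $\sum m_iD_i$ with $m_i>0$. The numbers $\langle\theta,D_i\rangle$ are non-negative and $\sum m_i\langle\theta,D_i\rangle=0$, so they all vanish. Since $\theta$ is nef, this means that $\theta|_{D_i}\equiv0$.

Let $x\in D_i$. Choose an irreducible curve in $D_i$ through $x$ and through a smooth point of $D_i$ lying on no other component, and let $\Gamma$ be its normalization. The bundles $\sF|_\Gamma$ and $\sN|_\Gamma$ are semistable of degree $0$, and so is $\Omega^1_X|_\Gamma$. The differential of a local equation of $D_i$ defines a non-zero map
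$$\sO_X(-D_i)|_\Gamma\to\Omega^1_X|_\Gamma,$$
whose source has degree $\frac1{m_i}\sum_{j\ne i}m_jD_j\cdot\Gamma\ge0$. By semistability, this degree is zero and the map vanishes nowhere. So $x$ lies on no other component, and $D_i$ is smooth at $x$.

It follows that $D_i|_{D_i}\equiv0$. Then $D_i$ is proportional to $\theta$ by Fact \ref{fact:hodge}, with a positive factor because it is effective. Finally, $c(D_i)=c(X)|_{D_i}=1$ by Corollary \ref{cor:chern}, and Theorem \ref{thm:yau} applies.
\end{proof}

\subsection{Existence of a pencil}

\begin{prop}\label{prop:pencil}
After replacing $X$ by a finite \'etale cover, there is a line bundle proportional to $\theta$ with two linearly independent sections.
\end{prop}

\begin{proof}
If $K_X\equiv0$, we may assume that $X$ is an abelian variety, by Corollary \ref{cor:chern} and Theorem \ref{thm:yau}.

\medskip
\noindent\textit{Step 1. Reduction to solvable monodromy.}
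Let $G\subseteq\textup{PGL}(r,\mathbb{C})$ be the Zariski closure of the monodromy group of a projectively flat structure on $\sF$. Passing to a finite \'etale cover and using Selberg's lemma, we may assume that $G$ is connected and that $\pi_1(X)$ has torsion-free image in $G/\textup{Rad}(G)$.

If $G$ is not solvable, Theorem \ref{thm:cce} gives a map $\psi\colon X\dashrightarrow Y$ with $\kappa(\sM_\psi)\ge1$. By Lemma \ref{lemma:subsheaf}, a power of $\sM_\psi$ has the required properties. We therefore assume that $G$ is solvable. The matrices $M_{ij}$ in \eqref{eq:frames} can then be taken triangular, so $\sF^*$ is an iterated extension of line bundles of class $\theta$.

\medskip
\noindent\textit{Step 2. There is a non-zero effective divisor proportional to $\theta$.}
Assume the contrary. Then a line bundle of class $\lambda\theta$ with $\lambda\ne0$ has no non-zero section. For $1\le p\le n$, consider the exact sequence
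$$0\to\sN^*\otimes\wedge^{p-1}\sF^*\to\Omega^p_X\to\wedge^p\sF^*\to0.$$
Its outer terms are iterated extensions of line bundles of classes $(b+p-1)\theta$ and $p\theta$ respectively. Hence $h^0(X,\Omega_X^p)=h^0(X,\sN^*\otimes\wedge^{p-1}\sF^*)$, and this number is zero unless $p=1-b$. On the other hand,
$$1+\sum_{p=1}^n(-1)^ph^0(X,\Omega^p_X)=\chi(X,\sO_X)=0.$$
So $p:=1-b$ is an integer between $1$ and $n$, and
\begin{equation}\label{eq:one}
h^0(X,\Omega_X^p)=h^0(X,\sN^*\otimes\wedge^{p-1}\sF^*)=1.
\end{equation}

Suppose that $p=1$. The Albanese variety of $X$ is then an elliptic curve, and the numerically trivial bundle $\sN^*$ is generated by a global $1$-form $\alpha$. The image of $H^1(X,\sN^*)\cong H^1(X,\sO_X)$ in $H^1(X,\Omega_X^1)$ is spanned by $\alpha\wedge\overline\alpha$, hence by the class of a fiber of the Albanese map. This image contains $\theta$ by Theorem \ref{thm:bott}, contrary to our assumption.

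Suppose that $p>1$. Then $h^0(X,\Omega^1_X)=0$, so $\pi_1(X)$ has finite abelianization. Its image in the connected group $G/[G,G]$ is Zariski dense, so $G=[G,G]$, and $G$ is trivial because it is solvable. Thus $\sF\cong\sL^{\oplus r}$ for some line bundle $\sL$, and $\sN^*\otimes\wedge^{p-1}\sF^*$ is the direct sum of $\binom r{p-1}$ copies of one line bundle. Now \eqref{eq:one} forces $p-1=r$, that is, $K_X\equiv0$. But then $X$ is an abelian variety, which contradicts $h^0(X,\Omega^1_X)=0$.

\medskip
By Lemma \ref{lemma:divisor}, we can now fix a prime divisor $D$ which is a torus quotient and is numerically a positive multiple of $\theta$.

\medskip
\noindent\textit{Step 3. The case $r+b\ge0$.}
Here $K_X$ is numerically a non-negative multiple of $D$. By Theorem \ref{thm:adjoint}~(1), $K_X\sim_\mathbb{Q}E$ for some effective $\mathbb{Q}$-divisor $E$. Let $B$ be one half of the sum of the components of $E$ other than $D$. Lemma \ref{lemma:divisor}, applied to a multiple of $E+D$, shows that the components of $D+B$ are smooth and disjoint, and that
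$$K_X+D+B\sim_\mathbb{Q}E+D+B$$
is numerically a positive multiple of $\theta$. Thus Theorem \ref{thm:adjoint}~(2) applies. Since $K_D$ is torsion, some multiple $m(K_X+D+B)$ has a section which does not vanish on $D$. For $m$ sufficiently divisible, it also has a section with divisor $m(E+D+B)$, which does vanish on $D$. These two sections are independent.

\medskip
\noindent\textit{Step 4. The case $r+b<0$.}
Here $-K_X$ is nef and $K_X$ is not pseudo-effective. Let $\psi\colon X\dashrightarrow Y$ be given by Theorem \ref{thm:rc}~(1), and let $R$ be a general fiber. As $\chi(R,\sO_R)=1$, Corollary \ref{cor:chern}~(3) shows that $R\cong\mathbb{P}^1$. By Lemma \ref{lemma:subsheaf}, $\sM_\psi$ is a subbundle of $\Omega_X^{n-1}\cong T_X(K_X)$. In other words, the foliation by curves defined by $\psi$ is regular. By Theorem \ref{thm:rc}~(2), it is induced by a $\mathbb{P}^1$-bundle. The base of this bundle is a component of the Hilbert scheme of $X$ and is birational to $Y$, so we may assume that $\psi$ is this bundle.

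Since $D$ is numerically a positive multiple of $-K_X$, it dominates $Y$. Since $K_D\equiv0$ and $K_Y$ is pseudo-effective, the ramification divisor of $D\to Y$ is zero, so this map is \'etale. Let $A\to D$ be a finite \'etale cover by an abelian variety, and replace $X$ by $X\times_YA$. Now $\psi\colon X\to A$ has a section, so $X=\mathbb{P}_A(\sE)$ for a vector bundle $\sE$ of rank $2$.

The divisor $-K_{X/A}=-K_X$ is nef, so $\sE$ is semistable on every curve. By Theorem \ref{thm:npf}, the bundle $\psi$ has a flat connection. The vector fields on $A$ therefore lift to $X$, and $h^0(X,T_X)\ge r$. On the other hand $h^0(X,\sF)=0$, because $\sF$ is semistable of negative degree on general complete intersection curves. Hence $h^0(X,\sN)\ge r\ge2$.
\end{proof}

\begin{cor}\label{cor:fibration}
After replacing $X$ by a finite \'etale cover, there is a morphism $f\colon X\to C$ onto a smooth complete curve such that every fiber is a multiple of a smooth torus quotient, and $\theta$ is numerically a positive multiple of a fiber.
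\end{cor}

\begin{proof}
Take two distinct members of the pencil given by Proposition \ref{prop:pencil}, and remove their common part. By Lemma \ref{lemma:divisor}, the two remaining divisors are disjoint, and are numerically positive multiples of $\theta$. They define a morphism $X\to\mathbb{P}^1$. Let $f$ be its Stein factorization. The fibers of $f$ are connected and proportional to $\theta$, and Lemma \ref{lemma:divisor} applies to each of them.
\end{proof}

\section{Projectively flat foliations on abelian schemes}\label{sec:abelian}

The first lemma also follows from the general theory of torus fibrations (see \cite{Nak} and \cite[Theorem 6.3]{Kol93}). Over a curve there is a direct proof, since a polarization singles out a multisection.

\begin{lemma}\label{lemma:scheme}
Let $f\colon X\to C$ be a morphism from a projective manifold onto a smooth curve, every fiber of which is a multiple of a smooth torus quotient. There are a finite morphism of smooth curves $\Sigma\to C$ and an abelian scheme $Z\to\Sigma$ with a finite \'etale morphism $Z\to X$ over $C$.
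\end{lemma}

\begin{proof}
Let $Y$ be a torus quotient with an ample line bundle. By Bieberbach's theorem, the translations in $\pi_1(Y)$ form its unique maximal abelian normal subgroup $\Lambda$. Let $\widehat Y\to Y$ be the corresponding cover, and let $\sL$ be the pull-back of the line bundle. For $a\in\widehat Y$, the involution $\iota_a\colon x\mapsto 2a-x$ does not depend on the choice of an origin. Call the image of $a$ in $Y$ a \emph{center} if $\iota_a^*\sL\cong\sL$. This condition is invariant under the Galois group of the cover. Once an origin is chosen, the map
$$\widehat Y\to\textup{Pic}^0(\widehat Y),\qquad a\mapsto\iota_a^*\sL\otimes\sL^*,$$
is a translate of $-2\phi_\sL$, where $\phi_\sL$ is the isogeny defined by $\sL$. It is thus finite, \'etale and surjective. The construction works without change in a smooth polarized family of torus quotients over a disc. In such a family, the centers of the fibers therefore form a non-empty smooth curve, finite and \'etale over the disc.

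Fix an ample line bundle on $X$. Let $c\in C$, and let $m$ be the multiplicity of the fiber over $c$. Let $\Delta$ be a small disc around $c$, and let $\Delta'\to\Delta$ be the cyclic cover of degree $m$ branched at $c$. Near any point of this fiber, $f$ is the $m$-th power of a coordinate. So the normalization $X'$ of $X\times_C\Delta'$ is smooth over $\Delta'$, and is an \'etale Galois cover of $f^{-1}(\Delta)$. Its fibers over $\Delta'$ are torus quotients, and their centers form a Galois-invariant curve which is \'etale over $\Delta'$. The image of this curve in $f^{-1}(\Delta)$ is smooth, with ramification index $m$ at every point over $c$.

These images glue to a smooth complete curve in $X$. Let $\Sigma$ be one of its connected components, and let $X_1$ be the normalization of $X\times_C\Sigma$. Locally on $\Sigma$, the morphism $X_1\to\Sigma$ is of the form $X'\to\Delta'$. Hence $X_1$ is \'etale over $X$ and smooth over $\Sigma$. It has a tautological section, so $\pi_1(X_1)=\pi_1(Y)\rtimes\pi_1(\Sigma)$, where $Y$ is a fiber. Let $Z\to X_1$ be the cover defined by the finite index subgroup $\Lambda\rtimes\pi_1(\Sigma)$. Then $Z\to\Sigma$ is a smooth projective family of abelian varieties with a section, that is, an abelian scheme.
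\end{proof}

The following proof combines the integrability computation made for products in \cite[Lemma 3.23]{Dru24} with the usual argument for Arakelov inequalities over a curve.

\begin{prop}\label{prop:scheme}
In Setup \ref{setup}, assume that $f\colon X\to C$ is an abelian scheme over a smooth complete curve, and that $K_\sF$ is numerically a positive multiple of a fiber. Then $\sF=T_{X/C}$, and $C$ has genus at least $2$.
\end{prop}

\begin{proof}
Let $\sigma\colon C\to X$ be the zero section, and set $\sG=\sigma^*T_{X/C}$, so that $T_{X/C}\cong f^*\sG$. The bundle $\sigma^*\sF$ is semistable, of slope $-\lambda<0$.

We first check that $\sN$ is pulled back from $C$. If the natural map $T_{X/C}\to\sN$ is zero, then $\sN\cong f^*T_C$. Otherwise $\sN$ has a non-zero section on a general fiber, and so on every fiber by semicontinuity. Being numerically proportional to $K_\sF$, it is then trivial on every fiber. In both cases $\sN\cong f^*\sN_0$, and $T_{X/C}\to\sN$ is the pull-back of a map $s\colon\sG\to\sN_0$. The kernel $\sH$ of $s$ is a subbundle of $\sG$ of rank at least $r-1\ge1$, and it is contained in $\sigma^*\sF$. In particular,
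\begin{equation}\label{eq:negative}
\deg\sH<0.
\end{equation}

\medskip
\noindent\textit{Step 1. Local equations.}
Fix a polarization of $f$. Over a small disc $U\subset C$ with coordinate $t$, the family is the quotient of $U\times\mathbb{C}^r$ by the lattice generated by the columns of $(\tau(t),\delta)$, where $\tau$ is a holomorphic symmetric matrix and $\delta$ is a constant invertible diagonal matrix (see \cite[Chapter 8]{BL}). The vector fields $\partial_i=\partial/\partial z_i$ form a frame of $\sG|_U$. Since $\sN$ is trivial on $f^{-1}(U)$, the foliation is defined there by a $1$-form
$$\omega=\sum_is_i(t)\,dz_i+h(t,z)\,dt,$$
where the $s_i$ are the components of $s$. The invariance of $\omega$ under a period $\gamma(t)$ reads
$$h(t,z+\gamma(t))-h(t,z)=-\sum_is_i(t)\,\gamma_i'(t).$$
The derivatives $\partial_ih$ are thus periodic, so $h$ is affine in $z$. Taking for $\gamma$ the columns of $\delta$, we see that $h$ does not depend on $z$. Taking the columns of $\tau$, we then get
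\begin{equation}\label{eq:periods}
\sum_is_i\,\tau_{ij}'=0\quad\text{for all }j.
\end{equation}
Moreover $d\omega=dt\wedge\sum_is_i'\,dz_i$, so the integrability condition $\omega\wedge d\omega=0$ gives $s_is_j'=s_js_i'$ for all $i$ and $j$. Hence either $s=0$ or $[s_1:\dots:s_r]$ is constant. In both cases, $\sH|_U$ is spanned by constant linear combinations of the $\partial_i$.

\medskip
\noindent\textit{Step 2. Comparison of slopes.}
The polarization identifies $R^1f_*\sO_X$ with $\sG$. The Kodaira--Spencer map of $f$ then becomes a map $T_C\to\sG\otimes\sG$, given over $U$, up to a non-zero constant, by
$$\partial_t\mapsto\sum_{i,j}\tau'_{ij}\,\partial_i\otimes\partial_j.$$
By \eqref{eq:periods} and the symmetry of $\tau$, it takes its values in $\sH\otimes\sH$.

Suppose that this map is zero. The periods are then constant in each of the frames $(\partial_i)$, so the transition matrices between these frames are locally constant. By Step 1, $\sH$ is a flat bundle, contrary to \eqref{eq:negative}.

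So $T_C$ has a non-zero map to $\sigma^*\sF\otimes\sigma^*\sF$, which is semistable of slope $-2\lambda$. Consequently
$$\deg T_C\le-2\lambda<-\lambda<0.$$
Thus $C$ has genus at least $2$, and the map $\sigma^*\sF\to T_C$ induced by $df$ vanishes by semistability. This means that $\sigma^*\sF=\sG$. Hence $s=0$ and $\sF=T_{X/C}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $K_\sF\not\equiv0$. By Corollary \ref{cor:fibration} and Lemma \ref{lemma:scheme}, some finite \'etale cover of $X$ is an abelian scheme over a curve, on which $K_\sF$ pulls back to a positive multiple of the class of a fiber. Proposition \ref{prop:scheme} shows that $(X,\sF)$ is of type (3).

Assume that $K_\sF\equiv0$, and let $Y$ be as in Theorem \ref{thm:touzet}. In the first case of that theorem, $\sF$ is isomorphic to the pull-back of $T_Y$. In the other two, the pull-back of $\sF$ to a slice $\{\textup{point}\}\times Y$ is the direct sum of $T_Y$ and a trivial bundle, possibly zero. Since $c_2(\sF)=0$, we get $c_2(Y)=0$ in every case, and $Y$ is a torus quotient by Theorem \ref{thm:yau}. The first case is therefore of type (1). In the second, $Y$ is simply connected, hence a point, and we get type (2). In the third, replacing $Y$ by an abelian variety which is \'etale over it gives type (3).
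\end{proof}

\begin{rem}
The bound $n\ge3$ is sharp. Every line bundle is numerically projectively flat, and the foliation given by one projection of a product of two curves of genus at least $2$ is of none of the three types.
\end{rem}

\begin{thebibliography}{BDPP13}

\bibitem[BL04]{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second ed., Springer, 2004.

\bibitem[BM16]{BM} F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Springer, 2016, 21--51.

\bibitem[BDPP13]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CCE15]{CCE} F.~Campana, B.~Claudon, and P.~Eyssidieux, \emph{Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens: factorisations et conjecture de Shafarevich lin\'eaire}, Compos. Math. \textbf{151} (2015), 351--376.

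\bibitem[CKP12]{CKP} F.~Campana, V.~Koziarz, and M.~P\u{a}un, \emph{Numerical character of the effectivity of adjoint line bundles}, Ann. Inst. Fourier \textbf{62} (2012), 107--119.

\bibitem[DHP13]{DHP} J.-P.~Demailly, C.~D.~Hacon, and M.~P\u{a}un, \emph{Extension theorems, non-vanishing and the existence of good minimal models}, Acta Math. \textbf{210} (2013), 203--259.

\bibitem[Dru21]{Dru21} S.~Druel, \emph{Codimension 1 foliations with numerically trivial canonical class on singular spaces}, Duke Math. J. \textbf{170} (2021), 95--203.

\bibitem[Dru24]{Dru24} S.~Druel, \emph{Projectively flat foliations}, arXiv:2401.03311.

\bibitem[Dru26]{Dru26} S.~Druel, \emph{Transversely projectively flat foliations}, arXiv:2609.06642.

\bibitem[GHS03]{GHS} T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[H\"or07]{Hor} A.~H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z. \textbf{256} (2007), 465--479.

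\bibitem[IM22]{IM} M.~Iwai and S.~Matsumura, \emph{Abundance theorem for minimal compact K\"ahler manifolds with vanishing second Chern class}, arXiv:2205.10613.

\bibitem[IMM24]{IMM} M.~Iwai, S.~Matsumura, and N.~M\"uller, \emph{Minimal projective varieties satisfying Miyaoka's equality}, arXiv:2404.07568.

\bibitem[JR13]{JR} P.~Jahnke and I.~Radloff, \emph{Semistability of restricted tangent bundles and a question of I.~Biswas}, Internat. J. Math. \textbf{24} (2013), arXiv:1106.1300.

\bibitem[Kap99]{Kap} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compos. Math. \textbf{115} (1999), 71--113.

\bibitem[KST07]{KST} S.~Kebekus, L.~Sol\'a Conde, and M.~Toma, \emph{Rationally connected foliations after Bogomolov and McQuillan}, J. Algebraic Geom. \textbf{16} (2007), 65--81.

\bibitem[Kob87]{Kob} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

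\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Nak99]{Nak} N.~Nakayama, \emph{Compact K\"ahler manifolds whose universal covering spaces are biholomorphic to $\mathbb{C}^n$}, RIMS preprint 1230, 1999.

\bibitem[Tou08]{Tou} F.~Touzet, \emph{Feuilletages holomorphes de codimension un dont la classe canonique est triviale}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), no.~4.

\bibitem[Zuo96]{Zuo} K.~Zuo, \emph{Kodaira dimension and Chern hyperbolicity of the Shafarevich maps for representations of $\pi_1$ of compact K\"ahler manifolds}, J. Reine Angew. Math. \textbf{472} (1996), 139--156.

\end{thebibliography}

\end{document}
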